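\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{\bfseries The $\beta'$-Delaunay tessellation:\\
Exact mixing rate and limit theorems for all $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

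\begin{abstract}
\noindent The fluctuations of the number of $k$-faces and of the $k$-volume of the $k$-skeleton of the $\beta'$-Delaunay tessellation in $\RR^{d-1}$ are determined for every admissible parameter $\beta>(d+1)/2$. For $\beta>d$ there is a central limit theorem with a variance of volume order. For $\beta=d$ the limit is Gaussian, but the normalization carries a logarithm. For $\beta<d$ the limit is a totally skewed stable law of index $(2\beta-2)/(d-1)$. For the face numbers and $\beta>d$, the optimal exponent in the Wasserstein rate of convergence is $\min\{\beta-d,(d-1)/2\}$. The known polynomial bound on the absolute regularity coefficients is shown to be of exact order.\\

\noindent{\bf Keywords:} Absolute regularity, add-one cost, beta'-Delaunay tessellation, central limit theorem, Laguerre tessellation, stable law\\
{\bf MSC:} 52A22, 60D05, 60E07, 60F05, 60G55.
\end{abstract}

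\section{Introduction}

The $\beta'$-Delaunay tessellation is a stationary and isotropic random triangulation of $\RR^{d-1}$, introduced by Gusakova, Kabluchko and Th\"ale \cite{GKT1}. It is built from a Poisson process on $\RR^{d-1}\times(-\infty,0)$ with intensity proportional to $(-h)^{-\beta}\,\dint v\,\dint h$, where $\beta>(d+1)/2$. The spatial coordinates of $d$ points span a cell if no point lies below the translate of the paraboloid $h=-\|v\|^2$ passing through them. It helps to view $(v,h)$ as a ball with centre $v$ and radius $\sqrt{-h}$. The radii are heavy-tailed, and a large ball removes almost all vertices in its interior. This separates the model from its light-tailed relatives, the $\beta$- and the Gaussian-Delaunay tessellation.

In \cite{GKT4} the same authors bounded the absolute regularity coefficients of all three models. For the two light-tailed ones they deduced central limit theorems for the number of $k$-faces and the $k$-volume of the $k$-skeleton in $[-n,n]^{d-1}$. The $\beta'$-case was left open in \cite[Remark 11]{GKT4}, where the condition $\beta>d$ arises from the mixing hypotheses, but the necessary moment bounds are missing. The best result since then that we know of is due to Bhattacharjee and Gusakova \cite{BG}. For the number of vertices and $\beta>5d-4$ (in the present notation) they proved variance bounds of order $n^{d-1}$ and a central limit theorem with rate $n^{-(d-1)/2}$ in the Wasserstein and the Kolmogorov distance. They expected this range not to be optimal. Other statistics of Poisson--Laguerre tessellations are treated in \cite{BGH} under moment assumptions on the weights, and qualitative mixing properties of Laguerre tessellations in \cite{PS}.

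This paper settles the question for all $d\geq2$, all $\beta>(d+1)/2$ and all non-deterministic functionals considered in \cite{GKT4}. Our main result, Theorem \ref{thm:limit}, says that their fluctuations are
\begin{itemize}
\item Gaussian and of order $n^{(d-1)/2}$ if $\beta>d$,
\item Gaussian and of order $n^{(d-1)/2}\sqrt{\log n}$ if $\beta=d$,
\item $\gamma$-stable and of order $n^{(d-1)/\gamma}$, with $\gamma=\frac{2\beta-2}{d-1}\in(1,2)$, if $\beta<d$.
\end{itemize}
All limits are non-degenerate. In the plane, for instance, the model exists for $\beta>2$ and the transition occurs at $\beta=3$, while \cite{BG} requires $\beta>11$. For the face numbers, Theorem \ref{thm:rate} adds a Wasserstein rate with optimal exponent for every $\beta>d$, and the optimal Kolmogorov rate for $\beta>2d-1$. Theorem \ref{thm:mix} matches the mixing bound of \cite{GKT4} from below.

The mechanism behind the stable limit is known for linear statistics of heavy-tailed random balls, see Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS}. Our functionals are not linear, and the main work is to show that inserting a large ball changes them by a fixed multiple of its volume, up to a small error in $L^2$. For the skeleton volumes there is a further difficulty. The faces that the ball creates and those that it destroys have total volumes of the same order, and we have to prove that these never cancel.

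Section \ref{sec:back} sets up the model, and Section \ref{sec:tools} lists the general results on Poisson functionals that we use. The effect of inserting one ball is analysed in Section \ref{sec:cost}. Section \ref{sec:mix} is devoted to the mixing rate and Section \ref{sec:limit} to the limit theorems.

\section{Background material}\label{sec:back}

\subsection{Notation}

Throughout, $d\geq2$, $\beta>(d+1)/2$ and
$$
m:=d-1,\qquad \alpha:=2\beta-d-1>0,\qquad q:=m+\alpha=2\beta-2,\qquad\gamma:=q/m.
$$
The conditions $\beta>d$, $\alpha>m$ and $\gamma>2$ are equivalent. We write $B_r(v)$ for the closed ball in $\RR^m$ with centre $v$ and radius $r$, and put $B_r:=B_r(0)$ and $I_n:=[-n,n]^m$. The volume of the $l$-dimensional unit ball is $\kappa_l$. A \emph{cube} is a set $Q=z+[0,1]^m$ with $z\in\ZZ^m$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$, as well as the positive constants $c,C$, depend only on $d$, $\beta$ and auxiliary exponents such as $p,L,\epsilon$.

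\subsection{Description of the model and the functionals}

After the substitution $h=-\rho^2$, the underlying Poisson process $\eta$ lives on $\RR^m\times(0,\infty)$ and has intensity measure
$$
\mu(\dint(v,\rho))=\dint v\,\QQ(\dint\rho),\qquad \QQ(\dint\rho)=2c'\rho^{-q-1}\dint\rho,\qquad c':=\frac{\Gamma(\beta)}{\pi^{d/2}\Gamma(\beta-d/2)}.
$$
We call $x=(v,\rho)$ a ball and put $p_x(w):=\rho^2-\|w-v\|^2$ and $B(x):=\{p_x>0\}$. For $R\in[1,\infty]$ let $\eta^R$ consist of the balls of $\eta$ with radius at most $R$. Direct integration gives
\begin{gather}
\mu\{x:p_x(w)>r^2\}=\tau r^{-\alpha},\qquad\tau:=c'\pi^{m/2}\Gamma(\alpha/2)/\Gamma(\beta),\label{eq:void}\\
\mu\{x:\rho>s,\ B(x)\cap B_r\neq\varnothing\}\ll s^{-\alpha}+r^ms^{-q}.\label{eq:hit}
\end{gather}
For a configuration $\omega$ and a finite set of balls $\sigma$ consider the closed convex set
$$
V(\sigma,\omega):=\{w\in\RR^m:p_x(w)\geq p_y(w)\text{ for all }x\in\sigma,\ y\in\omega\cup\sigma\}.
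$$
On it the functions $p_x$, $x\in\sigma$, have a common value $p_\sigma$. Fix $k$, and let $\cF(\omega)$ be the family of all $(k+1)$-element sets $\sigma\subset\omega$ with $V(\sigma,\omega)\neq\varnothing$. We call them the \emph{faces} of $\omega$, and write $[\sigma]$ for the convex hull of the centres. Almost surely $\eta$ is in general position, and the simplices $[\sigma]$, $\sigma\in\cF(\eta)$, are exactly the $k$-faces of the $\beta'$-Delaunay tessellation, see \cite[Section 3]{GKT1}. The sets $V(\sigma,\eta)$ are the dual faces in the Laguerre tessellation.

We attach a measure $\xi_\sigma$ on $[\sigma]$ to each $\sigma$, in one of two ways.
\begin{itemize}
\item \emph{Counting case:} $0\leq k\leq m$, and $\xi_\sigma$ is the unit mass at the lexicographically smallest vertex.
\item \emph{Volume case:} $1\leq k\leq m-1$, and $\xi_\sigma$ is the $k$-dimensional Hausdorff measure on $[\sigma]$.
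\end{itemize}
The total mass $g(\sigma)$ of $\xi_\sigma$ is the \emph{weight} of $\sigma$. We study
$$
F_n(\omega):=\sum_{\sigma\in\cF(\omega)}\xi_\sigma(I_n),\qquad F_n:=F_n(\eta).
$$
These are the variables $X_{\mathcal T,k}(I_n)$ and $Y_{\mathcal T,k}(I_n)$ of \cite{GKT4}. The $0$-volume is the number of vertices and the $m$-volume is deterministic, so no case is lost.

The \emph{weight intensity} of a stationary family of sets $\sigma$ is its mean total weight per unit volume. By stationarity it is the same whether the weight is spread according to $\xi_\sigma$ or placed at any translation covariant reference point. We denote the weight intensity of $\cF(\eta)$ by $\lambda>0$, so that $\EE F_n=\lambda(2n)^m$.

\section{Tools for Poisson functionals}\label{sec:tools}

Let $D_xG:=G(\eta\cup\{x\})-G(\eta)$ and $D^2_{x,y}G:=D_xD_yG$. For integrable $G$ the Poincar\'e inequality \cite[Chapter 18]{LP} states that
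\begin{equation}\label{eq:poincare}
\Var G\leq\int\EE(D_xG)^2\,\mu(\dint x).
\end{equation}

Next, regard the radius as time. A random field $(h_x)$ is predictable if $h_{(v,\rho)}$ depends only on the configuration $\eta^{<\rho}$ of balls with radius less than $\rho$. Let $\delta(h)$ be its stochastic integral with respect to $\eta-\mu$. By \cite{LP11}, square-integrable $h$ and $G$ satisfy
\begin{equation}\label{eq:clark}
\EE\,\delta(h)^2=\int\EE h_x^2\,\mu(\dint x),\qquad G-\EE G=\delta\big(\EE[D_{(v,\rho)}G\,|\,\eta^{<\rho}]\big).
\end{equation}

Finally, let $W$ have mean zero and variance one, with $\int\EE(D_xW)^2\mu(\dint x)<\infty$, and let $\cN$ be standard Gaussian. Put $u_x:=\|D_xW\|_4$, $u_{xy}:=\|D^2_{x,y}W\|_4$ and
\begin{gather*}
A_1:=\int(u_xu_y+u_{xz}u_{yz})u_{xz}u_{yz}\,\dint\mu^3,\qquad A_2:=\int\min\{\EE|D_xW|^2,\EE|D_xW|^3\}\,\dint\mu,\\
A_3:=\int u_x^4\,\dint\mu+\int(u_x^2+u_{xy}^2)u_{xy}^2\,\dint\mu^2.
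\end{gather*}
The Wasserstein and Kolmogorov distances satisfy, with absolute constants,
\begin{align}
d_W(W,\cN)&\ll\sqrt{A_1}+A_2,\label{eq:dW}\\
d_K(W,\cN)&\ll\sqrt{A_1}+\sqrt{A_3}+\Big(1+A_3+\Big(\int u_x^2\,\dint\mu\Big)^2\Big)^{1/4}\int u_x^3\,\dint\mu.\label{eq:dK}
\end{align}
Inequality \eqref{eq:dK} follows by H\"older's inequality from Theorem 1.2 of Last, Peccati and Schulte \cite{LPS} and their bound for $\EE W^4$ in \cite[Section 4]{LPS}. Their Theorem 1.1 gives \eqref{eq:dW} with $\EE|D_xW|^3$ in place of the minimum. That term arises as a bound for
$$
\EE\big[|f(W+D_xW)-f(W)-f'(W)D_xW|\,|D_xL^{-1}W|\big],
$$
where $f$ solves Stein's equation, $|f'|\leq1$, $|f''|\leq2$, and $L$ is the Ornstein--Uhlenbeck generator. The first factor is at most $|D_xW|^2$ and also at most $2|D_xW|$. As $\|D_xL^{-1}W\|_p\leq\|D_xW\|_p$ for $p\geq1$ by \cite[Lemma 3.4]{LPS}, we obtain \eqref{eq:dW}. See Trauthwein \cite{Tr} for closely related bounds under low moment assumptions.

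\section{Fine estimates for the add-one cost}\label{sec:cost}

The small balls already cover the whole space, and this localizes the construction. For a cube $Q$ define $\varepsilon_Q\in[0,1]$ and $N_Q$ by
$$
\varepsilon_Q^2:=\inf_{w\in Q}\sup_{y\in\eta^1}p_y(w),\qquad N_Q:=2+\#\{x=(v,\rho)\in\eta:\rho\geq\varepsilon_Q,\ B(x)\cap Q\neq\varnothing\}.
$$

\begin{lemma}\label{lem:cube}
For every $L>0$ we have $\PP(\varepsilon_Q\leq t)\ll t^L$, and $N_Q$ has finite moments of all orders.
\end{lemma}
\begin{proof}
Let $t\leq1/3$ and split $Q$ into $O(t^{-m})$ congruent boxes of diameter at most $t$. If each of them contains the centre of a ball with radius in $[2t,3t]$, then $\varepsilon_Q^2\geq3t^2$. Hence $\PP(\varepsilon_Q\leq t)\ll t^{-m}\exp(-ct^{-\alpha})$. On the event $\{2^{-i-1}<\varepsilon_Q\leq2^{-i}\}$, the number $N_Q-2$ is bounded by a Poisson variable with mean $O(2^{iq})$, by \eqref{eq:hit}. Now use the Cauchy--Schwarz inequality and sum over $i\geq0$.
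\end{proof}

All configurations $\omega$ below contain $\eta^1$. We call a $(k+1)$-element set $\sigma$ a \emph{candidate} if $V(\sigma,\eta^1)\neq\varnothing$. Every face of $\omega$ is a candidate. On $V(\sigma,\eta^1)\cap Q$ we have $p_\sigma\geq\varepsilon_Q^2>0$, which has two consequences. First, $V(\sigma,\omega)$ is a compact subset of $\bigcap_{y\in\sigma}B(y)$. We use its lexicographically smallest point $w(\sigma,\omega)$ as reference point. Second, for any two balls $x,y$,
\begin{equation}\label{eq:count}
\text{at most $N_Q^d$ candidates $\sigma\subset\eta\cup\{x,y\}$ satisfy }V(\sigma,\eta^1)\cap Q\neq\varnothing.
\end{equation}

Let $\omega=\eta^R$ and $x=(v,\rho)$. We say that $x$ \emph{creates} the faces in $\cF(\omega\cup\{x\})\setminus\cF(\omega)$, all of which contain $x$, and \emph{destroys} those in $\cF(\omega)\setminus\cF(\omega\cup\{x\})$. Their total weights are denoted by $\Delta_x^+(\omega)$ and $\Delta_x^-(\omega)$, respectively. For a face $\sigma$ of either kind, $p_x\geq p_\sigma$ on $V(\sigma,\omega)$. Thus $V(\sigma,\omega)\subset B(x)$, and this set meets only cubes with $\varepsilon_Q\leq\rho$. Consequently, each cube meets at most
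$$
M_x:=\max\big\{N_Q^d\,\one\{\varepsilon_Q\leq\rho\}:Q\cap B(x)\neq\varnothing\big\}
$$
of these sets. Bounding a high power of the maximum by a sum, we get from Lemma \ref{lem:cube} that
\begin{equation}\label{eq:M}
\|M_x\|_p\ll\min\{\rho^L,\rho^\epsilon\}\qquad\text{for all }p,L\geq1\text{ and }\epsilon\in(0,1).
\end{equation}

\begin{lemma}\label{lem:pack}
Let $r\geq\bar\rho:=\max\{1,\rho\}$. The faces created or destroyed by $x$ whose radii are all at most $r$ have total weight $\ll M_x\min\{r^m,\bar\rho^{\,m}r^{m-1}\}$.
\end{lemma}
\begin{proof}
There are $O(M_x\bar\rho^{\,m})$ such faces. Each has diameter at most $2r$ and hence weight $O(r^{m-1})$. It remains to prove the bound $M_xr^m$ in the volume case, for which we use Minty's device for monotone maps \cite{Minty}. We treat created and destroyed faces separately, so that all faces belong to one configuration.

Let $\sigma,\sigma'$ be two of them, with reference points $w,w'$. For $y\in\sigma$ and $y'\in\sigma'$ with centres $u,u'$, adding the inequalities $p_y(w)\geq p_{y'}(w)$ and $p_{y'}(w')\geq p_y(w')$ gives $\langle u-u',w-w'\rangle\geq0$. This extends to all $u\in[\sigma]$ and $u'\in[\sigma']$, and implies
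$$
\|w-w'\|\leq\|(w+u)-(w'+u')\|.
$$
So if the sets $w+[\sigma]+B_1$ and $w'+[\sigma']+B_1$ intersect, then $\|w-w'\|\leq2$. Every point therefore lies in only $O(M_x)$ sets of this form. They are all contained in $B_{4r}(2v)$, and the one belonging to $\sigma$ has volume at least $\kappa_{m-k}\,g(\sigma)$. Comparing volumes proves the claim.
\end{proof}

\begin{lemma}\label{lem:int}
The candidates $\sigma\subset\eta$ have finite weight intensity. For $s,t\geq1$, those with a member of radius greater than $t$ have weight intensity $O(t^{-\alpha})$. Those with two distinct members of radii greater than $s$ and $t$, respectively, have weight intensity $O((st)^{-\alpha})$.
\end{lemma}
\begin{proof}
In the counting case, at most $N_Q^d$ candidates have their reference point $w(\sigma,\eta^1)$ in $Q$, and all their members meet $Q$. Adding one or two balls of radius greater than $1$ raises $N_Q$ by at most $2$. The assertions thus follow from the Mecke formula, \eqref{eq:hit} and Lemma \ref{lem:cube}.

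In the volume case put $j:=m-k\geq1$. We adapt the change of variables used for the typical cell in \cite{GKT1}. Given balls $(v_i,\rho_i)$, $0\leq i\leq k$, whose centres span a $k$-flat $E$, there are unique $z\in E$ and $u\in\RR$ with $\rho_i^2=u+\|v_i-z\|^2$ for all $i$. Their functions $p_x$ agree precisely on the $j$-flat through $z$ orthogonal to $E$, where they equal $u-\|w-z\|^2$. Let $\omega\in\{\eta^1,\eta\}$. Then $V(\sigma,\omega)$ is empty if $u\leq0$, and for $u=r^2>0$ it is non-empty with probability
$$
\Pi_\omega(r):=\PP\big(\exists\,w\in\RR^j\times\{0\}:r^2-\|w\|^2\geq p_y(w)\text{ for all }y\in\omega\big)\ll\min\{1,r^L\}.
$$
Here we used motion invariance and Lemma \ref{lem:cube}.

Let $\nabla(v)$ be $k!$ times the volume of the simplex with vertices $v_0,\dots,v_k$. The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} contributes the factor $\nabla(v)^j$, the map $(z,u)\mapsto(\rho_i^2)$ has Jacobian $2^k\nabla(v)$, and $g(\sigma)=\nabla(v)/k!$. We apply the Mecke formula and substitute $v_i=z+ry_i$. For measurable $f\geq0$ this yields
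\begin{equation}\label{eq:BP}
\begin{split}
&\EE\sum_\sigma\one\{z\in[0,1]^m,\,V(\sigma,\omega)\neq\varnothing\}\,g(\sigma)f(\rho_0,\dots,\rho_k)\\
&\hspace{3cm}=C\int_0^\infty\Pi_\omega(r)\,r^{-(k+1)\alpha-j-1}\,\EE f\Big(\frac r{T_0},\dots,\frac r{T_k}\Big)\dint r.
\end{split}
\end{equation}
The sum runs over ordered tuples of distinct balls of $\eta$. Further, $T_i:=(1+\|Y_i\|^2)^{-1/2}$, and $(Y_0,\dots,Y_k)$ has a density on $(\RR^k)^{k+1}$ proportional to the left side of
\begin{equation}\label{eq:Y}
\nabla(y)^{j+2}\prod_{i=0}^k(1+\|y_i\|^2)^{-\beta}\leq\prod_{i=0}^k(1+\|y_i\|^2)^{-(k+\alpha)/2}.
\end{equation}
This is Hadamard's inequality, since $2\beta=\alpha+k+j+2$. It shows that $\PP(r/T_0>t)\ll(r/t)^\alpha$ and $\PP(r/T_0>t,\,r/T_1>s)\ll r^{2\alpha}(st)^{-\alpha}$. The resulting integrals in \eqref{eq:BP} converge because $k,j\geq1$.
\end{proof}

We next compute the mean effect of a large ball. In the counting case put $\chi:=0$. In the volume case, with $j=m-k$ and Euler's beta function $\mathrm B$, put
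\begin{equation}\label{eq:chi}
\chi:=\frac{(k+1)\,\zeta\,J(k)}{\tau\,J(k+1)},\qquad
J(i):=\int_0^\infty\Pi_\eta(r)\,r^{-i\alpha-j-1}\dint r,\qquad
\zeta:=\frac{\mathrm B\big(\frac{(k+1)\alpha}2,\frac j2+1\big)}{\mathrm B\big(\frac{k\alpha}2,\frac j2+1\big)}.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $z^-:=\lambda\kappa_m$ and $z^+:=\chi\lambda\kappa_m$. Then $\EE\Delta^\pm_{(0,\rho)}(\eta)=(z^\pm+o(1))\rho^m$ as $\rho\to\infty$ outside a Lebesgue null set.
\end{lemma}
\begin{proof}
Let $x=(0,\rho)$. A destroyed face has its reference point in $B(x)$, so $\EE\Delta_x^-\leq\lambda\kappa_m\rho^m$. Conversely, let $1\leq s<\rho/3$, and let $\sigma$ be a face with radii at most $s$ and reference point in $B_{\rho-3s}$. Then $V(\sigma,\eta)\subset B_{\rho-s}$, where $p_x>s^2\geq p_\sigma$, so $\sigma$ is destroyed. By Lemma \ref{lem:int}, $\EE\Delta_x^-\geq(\lambda-O(s^{-\alpha}))\kappa_m(\rho-3s)^m$. Take $s=\sqrt\rho$.

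Consider $\Delta_x^+$ in the counting case. For $k=0$ it is at most $1$. For $k\geq1$ the dual faces of all created faces lie in the boundary of the convex set $V(\{x\},\eta)\subset B(x)$. This boundary meets $O(\rho^{m-1})$ cubes, so $\EE\Delta_x^+\ll\rho^{m-1}\EE M_x=o(\rho^m)$.

In the volume case let $U$ be independent of $T_0$, with density $\varphi(r)=\Pi_\eta(r)r^{-(k+1)\alpha-j-1}/J(k+1)$. By the Mecke formula and \eqref{eq:BP},
\begin{equation}\label{eq:palm}
\EE\Delta_x^+(\eta)\,\QQ(\dint\rho)=(k+1)\lambda\,\PP(U/T_0\in\dint\rho).
\end{equation}
By \eqref{eq:Y} and dominated convergence, the rotation invariant density of $Y_0$ is asymptotic to a multiple of $\|y\|^{-k-\alpha}$. So $T_0$ has a density $f_0$ with $f_0(t)\ll t^{\alpha-1}$ on $(0,1/2]$ and $f_0(t)\sim\alpha C_0t^{\alpha-1}$ as $t\to0$, for some $C_0$. The density of $U/T_0$ at $\rho$ is therefore
\begin{equation}\label{eq:dens}
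\int_0^\rho\varphi(r)f_0(r/\rho)\,r\rho^{-2}\,\dint r\sim\alpha C_0\,\frac{J(k)}{J(k+1)}\,\rho^{-\alpha-1}.
\end{equation}
Indeed, dominated convergence applies for $r\leq\rho/2$, and the rest is at most $\sup_{r>\rho/2}\varphi(r)=o(\rho^{-\alpha-1})$.

To find $C_0$, let $G$ be a random $(k+1)\times(k+1)$ matrix with first column $a=(a_0,\dots,a_k)\in(0,\infty)^{k+1}$ and density proportional to $|\det G|^{j+2}e^{-\|G\|^2}\prod_ia_i^{\alpha-1}$, where $\|G\|$ is the Euclidean norm. Writing its rows as $a_i(1,Y_i)$ and integrating out $a$ gives the law \eqref{eq:Y}. We have $|\det G|=\|a\|\,|\det G'|$, where the $k\times k$ matrix $G'$ consists of the other columns projected to $a^\perp$. Under the Gaussian weight $G'$ has independent centred Gaussian entries of variance $1/2$. Put
$$
\Theta_l:=\int_{(0,\infty)^l}\|a\|^{j+2}e^{-\|a\|^2}\prod_ia_i^{\alpha-1}\,\dint a=\Big(\frac{\Gamma(\alpha/2)}2\Big)^l\,\frac{\Gamma((l\alpha+j+2)/2)}{\Gamma(l\alpha/2)}.
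$$
The event $T_0<t$ says that $a_0$ is less than $t(1-t^2)^{-1/2}$ times the norm of the rest of its row. For $a_0=0$ this rest can be taken as the first row $G_1'$ of $G'$. Dominated convergence gives
$$
C_0=\lim_{t\to0}\frac{\PP(T_0<t)}{t^\alpha}=\frac{\Theta_k}{\alpha\Theta_{k+1}}\,\frac{\EE[|\det G'|^{j+2}\|G_1'\|^\alpha]}{\EE|\det G'|^{j+2}}=\frac{2\zeta}{\alpha\Gamma(\alpha/2)}\,\frac{\Gamma(\beta)}{\Gamma(m/2+1)}=\frac{2c'\kappa_m\zeta}{\alpha\tau}.
$$
Here we used that $\|G_1'\|^2$ is gamma distributed with shape $k/2$ and independent of $\det G'/\|G_1'\|$. Inserting this into \eqref{eq:palm} and \eqref{eq:dens} gives $\EE\Delta_x^+\sim\chi\lambda\kappa_m\rho^m$.
\end{proof}

The next lemma shows that a large ball destroys more volume than it creates. We sort dual faces by the position of their point of largest $p_\sigma$, in the spirit of Edelsbrunner and Nikitenko \cite{EN}.

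\begin{lemma}\label{lem:chi}
In the volume case, $\displaystyle\chi\leq\frac{k+1}{k+1+j/\alpha}<1$.
\end{lemma}
\begin{proof}
Only the balls meeting $\RR^j=\RR^j\times\{0\}$ matter for $\Pi_\eta(r)$, since they cover $\RR^j$. On this subspace their functions have the form $s-\|w-v\|^2$ with $v\in\RR^j$ and $s>0$. Integrating out the other $k$ coordinates shows that the pairs $(v,s)$ form a Poisson process with density $Cs^{-(\alpha+j+2)/2}$. Thus $\Pi_\eta(r)$ is the probability that the polytope defined by the constraints $2\langle w,v\rangle\leq r^2+\|v\|^2-s$ is non-empty.

Let $w$ be the point of this polytope nearest to the origin. Almost surely, either $w=0$, or exactly $l\in\{1,\dots,j\}$ constraints are active at $w$, with linearly independent normals $v_1,\dots,v_l$, and $-w$ lies in their positive hull $\pos(v_1,\dots,v_l)$. Conversely, a feasible point with this property is the nearest one. We split $\Pi_\eta=\sum_{l=0}^j\Pi_l$ and $J=\sum_{l=0}^jJ_l$ accordingly. It suffices to prove the bound for each of the ratios
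$$
\chi_l:=\frac{(k+1)\,\zeta\,J_l(k)}{\tau\,J_l(k+1)}.
$$

By \eqref{eq:void}, $\Pi_0(r)=\exp(-\tau r^{-\alpha})$, whence $\chi_0=(k+1)\zeta/(k+j/\alpha)$. The number $\zeta$ is the moment of order $\alpha/2$ of the beta distribution with parameters $k\alpha/2$ and $j/2+1$. It decreases in $j$ and equals $k/(k+1)$ for $j=0$. So $\chi_0\leq k/(k+j/\alpha)$, which is enough.

Now let $l\geq1$ and $\varsigma:=(r^2-\|w\|^2)^{1/2}$. We apply the Mecke formula to the active constraints and the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} to their normals. We then replace $s_1,\dots,s_l$ by $w$, through $s_i=\varsigma^2+\|v_i-w\|^2$, which has Jacobian $2^l|\det(v_i)|$. Together with \eqref{eq:void} this gives
$$
\Pi_l(r)=C\int\limits_{w\in\RR^l,\,\|w\|<r}e^{-\tau\varsigma^{-\alpha}}\int\limits_{(\RR^l)^l}\one\{-w\in\pos(v_i)\}\,|\det(v_i)|^{j-l+1}\prod_{i=1}^l(\varsigma^2+\|v_i-w\|^2)^{-\frac{\alpha+j+2}2}\,\dint v\,\dint w.
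$$
Substitute $w=-\varsigma z$ and $v_i=\varsigma(y_i-z)$. Then $\varsigma=r(1+\|z\|^2)^{-1/2}$ and $\dint w=\varsigma^l(1+\|z\|^2)^{-1}\dint z$, so that
\begin{align*}
\Pi_l(r)&=C\int_{\RR^l}\varsigma^{-l\alpha}e^{-\tau\varsigma^{-\alpha}}\,\frac{\psi(\|z\|)}{1+\|z\|^2}\,\dint z,\\
\psi(\|z\|)&:=\int_{(\RR^l)^l}\one\{z\in\pos(y_i-z)\}\,|\det(y_i-z)|^{j-l+1}\prod_{i=1}^l(1+\|y_i\|^2)^{-\frac{\alpha+j+2}2}\,\dint y.
\end{align*}
Write $z=\sum t_iy_i$. The indicator requires $t_i\geq0$ and $\sum t_i<1$, and then $|\det(y_i-z)|=(1-\sum t_i)|\det(y_i)|$. So the integrand does not increase when $z$ moves outwards along a ray. Hence $\psi$ is non-increasing, and it is bounded by Hadamard's inequality. Integration over $r$ yields, with $C$ independent of $i$,
$$
J_l(i)=C\,\Gamma(i+l+j/\alpha)\,\tau^{-i}\int_0^\infty\psi(t)\,t^{l-1}(1+t^2)^{-(i\alpha+j+2)/2}\,\dint t.
$$
Let $X>0$ have density proportional to $t^{j+1}(1+t^2)^{-((k+1)\alpha+j+2)/2}$, so that $\EE(1+X^2)^{\alpha/2}=1/\zeta$. The function $\tilde\psi(t):=\psi(t)t^{l-j-2}$ is non-increasing. By Chebyshev's correlation inequality,
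$$
\chi_l=\frac{(k+1)\zeta}{k+l+j/\alpha}\cdot\frac{\EE[\tilde\psi(X)(1+X^2)^{\alpha/2}]}{\EE\tilde\psi(X)}\leq\frac{k+1}{k+l+j/\alpha},
$$
and the lemma follows.
\end{proof}

We now turn Lemma \ref{lem:mean} into an $L^2$-statement. For $t\in2^\ZZ$ let $\|\cdot\|_{p,t}$ denote the $L^p$-norm when $x=(0,\rho)$ and $\rho$ is drawn, independently of $\eta$, from $\QQ$ normalized on $(t/2,t]$. Note that $\QQ((t/2,t])=Ct^{-q}$. For $R\in\{2,4,8,\dots\}\cup\{\infty\}$ put
$$
H(R):=\int_1^R\rho^{2m}\,\QQ(\dint\rho),\qquad\cE^\pm(R):=\int_0^R\EE\big(\Delta^\pm_{(0,\rho)}(\eta^R)-z^\pm\rho^m\one\{\rho>1\}\big)^2\,\QQ(\dint\rho).
$$
We have $H(\infty)<\infty$ if $\beta>d$, $H(R)=2c'\log R$ if $\beta=d$, and $H(R)\asymp R^{m-\alpha}$ if $\beta<d$.

\begin{proposition}\label{prop:key}
If $\beta>d$, then $\cE^\pm(\infty)<\infty$. If $\beta\leq d$, then $\cE^\pm(R)=o(H(R))$ as $R\to\infty$. In all cases, $\|\Delta_x^\pm(\eta)-z^\pm\rho^m\|_{1,t}=o(t^m)$ as $t\to\infty$.
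\end{proposition}
\begin{proof}
Fix a sign and write $Z=\Delta_x^\pm$ and $z=z^\pm$. For $\rho\in(t/2,t]$, $t\leq R$, assign each face counted in $Z(\eta^R)$ to the smallest power of two $r\geq\max\{1,t\}$ that bounds all its radii. This gives a decomposition $Z(\eta^R)=\sum_{r\leq R}Z_r$. We will use H\"older's inequality in the form
\begin{equation}\label{eq:interp}
\|W\|_2^2\leq\|W\|_1^{1-\epsilon}\,\|W\|_{1+1/\epsilon}^{1+\epsilon},\qquad0<\epsilon<1.
\end{equation}
All estimates are uniform in $R$.

\medskip\noindent\emph{Step 1: the terms with $t\leq1$ or $r>t$.} Suppose first that $2\leq t<r$. Then
\begin{equation}\label{eq:first}
\|Z_r\|_{1,t}\ll t^mr^{-\alpha}.
\end{equation}
For destroyed faces this follows from Lemma \ref{lem:int}, since they have their reference point in $B_t$ and a member of radius greater than $r/2$. For created faces, the Mecke formula bounds $t^{-q}\|Z_r\|_{1,t}$ by a multiple of the weight intensity of candidates with two members of radii greater than $t/2$ and $r/2$. This is $O((tr)^{-\alpha})$, and $q-\alpha=m$.

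Let $\vartheta:=\min\{1,\alpha/(2m)\}$. Lemma \ref{lem:pack} and \eqref{eq:M} give $\|Z_r\|_{p,t}\ll r^{m+\epsilon}(t^m/r)^\vartheta$ for all $p$ and $\epsilon$. By \eqref{eq:interp} with $\epsilon$ small,
$$
t^{-q}\|Z_r\|_{2,t}^2\ll t^{-q}\cdot t^mr^{-\alpha}\cdot r^m(t^m/r)^\vartheta\cdot r^{\vartheta/2}\leq t^{-\alpha/2}\,r^{m-\alpha-\vartheta/2}.
$$
For $t\leq1\leq r$ the same arguments give $\|Z_r\|_{1,t}\ll r^{-\alpha}$ and $\|Z_r\|_{p,t}\ll t^{q+1}r^{m-1}$. Hence $t^{-q}\|Z_r\|_{2,t}^2\ll t\,r^{m-\alpha-\vartheta/2}$. We sum over $t$ and then use the triangle inequality in $r$. The terms considered so far thus have a total squared norm in $L^2(\PP\otimes\QQ)$ of order at most
$$
\Big(\sum_{r=1,2,4,\dots,R}r^{(m-\alpha-\vartheta/2)/2}\Big)^2.
$$
This is bounded if $\alpha\geq m$, and it is $o(R^{m-\alpha})$ if $\alpha<m$.

\medskip\noindent\emph{Step 2: the terms with $r=t\geq2$.} We show that
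\begin{equation}\label{eq:main}
\|Z_t-z\rho^m\|_{2,t}=o(t^m)\qquad\text{as }t\to\infty.
\end{equation}
For created faces with $k=0$ we have $Z\leq1$ and $z=0$, so we may exclude this case. Put $s:=t^{1/(6m)}$. We first claim that
\begin{equation}\label{eq:trunc}
\|Z(\eta^R)-Z(\eta^s)\|_{1,t}\ll t^ms^{-\alpha}\qquad\text{for }t\leq R\leq\infty.
\end{equation}
Faces with a member other than $x$ of radius greater than $s$ are handled as in \eqref{eq:first}. Any other set $\sigma$ counted in only one of the two terms is a candidate in $\eta^s\cup\{x\}$. Its set $V(\sigma,\eta^1)$ has diameter at most $2s$ and must be hit by a ball of $\eta\setminus\eta^s$. Given $\eta^s$, this has probability $O(s^{-\alpha})$ by \eqref{eq:hit}. Moreover, $\sigma$ either contains $x$, or lies in $\eta$ and has $w(\sigma,\eta^1)\in B_{t+2s}$. The mean total weight of such candidates is $O(t^m)$, by Lemma \ref{lem:int} and the Mecke formula. This proves \eqref{eq:trunc}.

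Next, fix $\rho\in(t/2,t]$ and split $Z(\eta^s)$ according to the half-open cube containing the reference point. The contribution of a cube depends only on balls centred within distance $O(s)$ of it, so it is correlated with only $O(s^m)$ others. In the counting case, and for destroyed faces in the volume case, $O(t^m)$ cubes contribute, each at most $O(s^mN_Q^d)$. For created faces in the volume case we have $m\geq2$, and the reference points lie in the shell $\{0<p_x\leq s^2\}$, which has bounded width. Then $O(t^{m-1})$ cubes contribute, each at most $O(ts^mN_Q^d)$. In all cases,
$$
\Var Z(\eta^s)\ll t^{2m-1}s^{3m}=t^{2m-1/2}.
$$
Let $W:=Z_t-\EE Z(\eta)$, the expectation being taken for fixed $\rho$. By \eqref{eq:first}, by \eqref{eq:trunc} for $R$ and for $\infty$, and by the variance bound,
$$
\|W\|_{1,t}\ll t^{m-\alpha}+t^ms^{-\alpha}+t^{m-1/4}\ll t^{m-c}.
$$
Lemmas \ref{lem:pack} and \ref{lem:mean} and \eqref{eq:M} give $\|W\|_{p,t}\ll t^{m+\epsilon}$ for large $t$. So $\|W\|_{2,t}=o(t^m)$ by \eqref{eq:interp}, and Lemma \ref{lem:mean} yields \eqref{eq:main}.

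\medskip For bounded $t$ the left side of \eqref{eq:main} is bounded, by Lemma \ref{lem:pack}. The terms of Step 2 therefore have total squared norm $\sum_{t=2,4,\dots,R}o(t^{m-\alpha})$, which is bounded if $\beta>d$ and is $o(H(R))$ otherwise. Together with Step 1 this proves the first two assertions. The third follows from \eqref{eq:first} and \eqref{eq:main}.
\end{proof}

\section{The exact rate of absolute regularity}\label{sec:mix}

For $0<a<b$ let $\mathscr B(a,b)$ be the absolute regularity coefficient between the parts of the skeleton (the union of the cell boundaries) inside $B_a$ and outside $B_b$. It is the total variation distance between the joint law of these two parts and the product of their laws.

\begin{theorem}\label{thm:mix}
There is $a_0=a_0(d,\beta)$ such that, whenever $a\geq a_0$ and $b-a\geq a_0$,
$$
\mathscr B(a,b)\asymp\min\big\{1,\ b^{d-2}(b-a)^{3-2\beta}\big\}.
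$$
\end{theorem}
\begin{proof}
Put $r:=b-a$. By \cite[Theorem 6(ii)]{GKT4}, $\mathscr B(a,b)\ll r^{-\alpha}$ if $r>a$, and $\mathscr B(a,b)\ll a^{d-2}r^{3-2\beta}$ if $r\leq a$. This is the upper bound.

For the lower bound choose unit vectors $e_1,\dots,e_N$ such that the balls $B_r(y_i)$, $y_i:=(b+2r)e_i$, are disjoint, where $N\asymp\min\{(b/r)^{m-1},r^\alpha\}$. Let $O_i\subset B_a$ be the open ball of radius $a_0/2$ centred at $(a-a_0/2)e_i$. Consider the following events.
\begin{itemize}
\item $E_i$: there is no vertex in $O_i$.
\item $E_i'$: the set $B_{9r}(y_i)\setminus B_b$ contains an edge of length at least $5r$.
\item $G_i$: exactly one ball $x=(v,\rho)$ with $\rho>r/2$ meets $B_{8r}(y_i)$, and it satisfies $v\in B_r(y_i)$ and $6r\leq\rho\leq7r$.
\end{itemize}
The first two are determined by the skeleton inside $B_a$ and outside $B_b$, respectively.

We claim that $G_i\subset E_i\cap E_i'$. On $G_i$ the point $v$ is a vertex. Any other ball centred in $B_{\rho-r}(v)$ has radius at most $r/2$ and lies in $B_{\rho-r/2}(v)$, where $p_x>r^2/4$. So its centre is not a vertex. As $O_i\subset B_{5r}(v)\setminus\{v\}$, the event $E_i$ occurs. Some edge leaves $v$ in a direction having positive scalar product with $e_i$. It avoids $B_b$ and its length lies between $5r$ and $8r$, so $E_i'$ occurs as well.

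By \eqref{eq:hit}, $\PP(G_i)\asymp r^{-\alpha}$, and $\PP(G_i\cap G_l)\ll r^{-2\alpha}$ for $i\neq l$ by disjointness of the balls $B_r(y_i)$. Since $Nr^{-\alpha}\ll1$, the second moment method gives $\PP(\bigcup_iG_i)\geq cNr^{-\alpha}$. On $E_i'$ some ball of radius at least $2r$ is centred in $B_{9r}(y_i)$, so $\PP(E_i')\leq Cr^{-\alpha}$. Evaluating $\bigcup_i(E_i\cap E_i')$ under the joint law and under the product law, we get
$$
\mathscr B(a,b)\geq\big(c-C\,\PP(E_1)\big)Nr^{-\alpha}.
$$
The constants do not depend on $a_0\geq1$, and $\PP(E_1)\to0$ as $a_0\to\infty$. Finally, $Nr^{-\alpha}$ has the asserted order because $m-1+\alpha=2\beta-3$.
\end{proof}

\section{Central and stable limit theorems}\label{sec:limit}

Put $\theta:=(1-\chi)\lambda$. In the counting case this is the intensity of $k$-faces. In the volume case $\chi$ is given by \eqref{eq:chi}, and $\theta>0$ by Lemma \ref{lem:chi}. For $1<\gamma<2$ let $S_\gamma$ be the centred stable random variable with
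$$
\EE e^{itS_\gamma}=\exp\Big(\int_0^\infty(e^{itu}-1-itu)\,\gamma u^{-\gamma-1}\,\dint u\Big).
$$

\begin{theorem}\label{thm:limit}
Let $d\geq2$ and $\beta>(d+1)/2$. Let $F_n$ be the number of $k$-faces, $0\leq k\leq d-1$, or the $k$-volume of the $k$-skeleton, $1\leq k\leq d-2$, of the $\beta'$-Delaunay tessellation in $I_n$. The following holds as $n\to\infty$.
\begin{itemize}
\item[(i)] If $\beta>d$, then $\mathsf s^2:=\lim(2n)^{-(d-1)}\Var F_n$ exists in $(0,\infty)$, and
$$
\frac{F_n-\EE F_n}{(2n)^{(d-1)/2}}\overset d\longrightarrow\mathsf s\,\cN.
$$
\item[(ii)] If $\beta=d$, then
$$
\frac{F_n-\EE F_n}{b_n}\overset d\longrightarrow\theta\,\cN,\qquad b_n:=\kappa_{d-1}\big(c'(2n)^{d-1}\log n\big)^{1/2}.
$$
\item[(iii)] If $\beta<d$, then, with $\gamma=(2\beta-2)/(d-1)$,
$$
\frac{F_n-\EE F_n}{b_n}\overset d\longrightarrow-\theta\,S_\gamma,\qquad b_n:=\kappa_{d-1}\Big(\frac{c'(2n)^{d-1}}{\beta-1}\Big)^{1/\gamma}.
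$$
\end{itemize}
\end{theorem}

\begin{remark}
Thus the conclusions of \cite[Theorems 7 and 12]{GKT4} hold for these functionals of the $\beta'$-model if and only if $\beta>d$. For $\beta<d$, the convergence of types theorem excludes a non-degenerate Gaussian limit under any affine normalization. The proof of (ii) and (iii) approximates all functionals by multiples of one random variable, so they converge jointly and the limit is concentrated on a line.
\end{remark}

One more lemma is needed to deal with the boundary of the window. For $\omega=\eta^R$ we have $D_xF_n(\omega)=\Xi_x(I_n)$, where the signed measure $\Xi_x$ is the sum of $\xi_\sigma$ over the created faces minus the sum over the destroyed ones. Its total mass is $\Delta_x:=\Delta_x^+-\Delta_x^-$, and its total variation is at most $\Gamma_x:=\Delta_x^++\Delta_x^-$.

\begin{lemma}\label{lem:window}
For $x=(0,\rho)$ and $p\geq1$,
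\begin{align}
\int_{\RR^m}\EE|D_{(v,\rho)}F_n|^p\,\dint v&\leq(2n)^m\,\EE\Gamma_x^p,\label{eq:w1}\\
\int_{\RR^m}\EE\big(D_{(v,\rho)}F_n-\one_{I_n}(v)\Delta_{(v,\rho)}\big)^2\,\dint v&\ll n^m\,\EE\Big[\Gamma_x\int\min\Big\{1,\frac{\|u\|}n\Big\}\,|\Xi_x|(\dint u)\Big].\label{eq:w2}
\end{align}
\end{lemma}
\begin{proof}
By stationarity, the two random variables on the left have the laws of $\int\one_{I_n}(v+u)\,\Xi_x(\dint u)$ and $\int(\one_{I_n}(v+u)-\one_{I_n}(v))\,\Xi_x(\dint u)$. Apply H\"older's inequality with respect to $|\Xi_x|$ and integrate over $v$. For \eqref{eq:w2}, note that the symmetric difference of $I_n$ and $I_n-u$ has volume $\ll n^m\min\{1,\|u\|/n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(i) We use a martingale approximation based on the add-one cost, in the tradition of Penrose and Yukich \cite{PY}. By Proposition \ref{prop:key}, $\int\EE\Gamma_{(0,\rho)}^2\,\QQ(\dint\rho)<\infty$. So $F_n$ is square-integrable by \eqref{eq:poincare} and \eqref{eq:w1}. Put $h_x:=\EE[\Delta_x(\eta)\,|\,\eta^{<\rho}]$. By \eqref{eq:clark}, Jensen's inequality, \eqref{eq:w2} and dominated convergence,
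$$
\EE\big(F_n-\EE F_n-\delta(\one_{I_n}h)\big)^2\leq\int\EE\big(D_xF_n-\one_{I_n}(v)\Delta_x\big)^2\,\mu(\dint x)=o(n^m).
$$
The variance of $\delta(\one_{I_n}h)$ is $(2n)^m\mathsf s^2$, where
$$
\mathsf s^2=\int\EE h_{(0,\rho)}^2\,\QQ(\dint\rho)\geq\int\big(\EE\Delta_{(0,\rho)}\big)^2\,\QQ(\dint\rho).
$$
This is finite, and it is positive because $\EE\Delta_{(0,\rho)}\sim-\theta\kappa_m\rho^m$ by Lemma \ref{lem:mean}.

For $T>0$ let $h_x^T$ be the conditional expectation of $h_x$ given the balls of $\eta^{<\rho}$ centred in $B_T(v)$. This field is predictable, and
$$
(2n)^{-m}\,\EE\,\delta\big(\one_{I_n}(h-h^T)\big)^2=\int\EE\big(h_{(0,\rho)}-h^T_{(0,\rho)}\big)^2\,\QQ(\dint\rho).
$$
The right side does not depend on $n$ and tends to zero as $T\to\infty$, by martingale convergence and dominated convergence. For fixed $T$ we have $\delta(\one_{I_n}h^T)=\sum_{Q\subset I_n}\delta(\one_Qh^T)$. The summands form a centred, stationary, square-integrable field with finite range of dependence, so the classical central limit theorem for such fields applies. Letting $n\to\infty$ and then $T\to\infty$ proves (i).

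\medskip
(ii) and (iii). Define
$$
L_n(\omega):=\sum_{(v,\rho)\in\omega}\kappa_m\rho^m\,\one\{v\in I_n,\ \rho>1\},\qquad G_n:=F_n+\theta L_n.
$$
We claim that
\begin{equation}\label{eq:lin}
\EE|G_n(\eta)-\EE G_n(\eta)|=o(b_n).
\end{equation}
Fix $T\geq1$ and let $R$ be the power of two in $[Tn^{1/\gamma},2Tn^{1/\gamma})$. For fixed $T$ we have $R=o(n)$ and $n^mH(R)=O(b_n^2)$. In the configuration $\eta^R$, the measure $\Xi_{(0,\rho)}$, $\rho\leq R$, is supported in $B_{2R}$. Since $\theta\kappa_m=z^--z^+$, the Poincar\'e inequality for $\eta^R$ and \eqref{eq:w2} give
$$
\Var G_n(\eta^R)\ll n^m\big(\cE^+(R)+\cE^-(R)\big)+n^m\,\frac Rn\int_0^R\EE\Gamma_{(0,\rho)}^2\,\QQ(\dint\rho).
$$
By Proposition \ref{prop:key} the last integral is $O(H(R))$, and the whole right side is $o(b_n^2)$.

A set $\sigma$ lying in exactly one of $\cF(\eta)$ and $\cF(\eta^R)$ is a candidate. Either it has a member of radius greater than $R$, or it lies in $\eta^R$ and $V(\sigma,\eta^1)$ is hit by a ball of $\eta\setminus\eta^R$. By Lemma \ref{lem:int} and \eqref{eq:hit}, these sets have weight intensity $O(R^{-\alpha})$. Also $\EE|L_n(\eta)-L_n(\eta^R)|\ll n^mR^{-\alpha}$. Hence, with constants independent of $T$,
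$$
\EE|G_n(\eta)-G_n(\eta^R)|\ll n^mR^{-\alpha}\leq T^{-\alpha}n^{m/\gamma}\ll T^{-\alpha}b_n.
$$
Letting $n\to\infty$ and then $T\to\infty$ proves \eqref{eq:lin}.

It remains to treat the compound Poisson variable $L_n$. If $\beta<d$, the L\'evy measure of $L_n/b_n$ is $\gamma u^{-\gamma-1}\one\{u>\kappa_m/b_n\}\,\dint u$, so $(L_n-\EE L_n)/b_n$ converges in distribution to $S_\gamma$. If $\beta=d$, the balls with $\rho>\sqrt n$ contribute $O(n^{m/2})=o(b_n)$ in mean. The remaining part has variance $(2n)^m\kappa_m^2\,2c'\log\sqrt n=b_n^2$ and jumps of size $O(n^{m/2})=o(b_n)$. It is therefore asymptotically Gaussian. Together with \eqref{eq:lin} this completes the proof.
\end{proof}

Our last result gives the speed of convergence for the face numbers. It has a second transition, at $\beta=(3d-1)/2$.

\begin{theorem}\label{thm:rate}
Let $\beta>d$, let $F_n$ be the number of $k$-faces in $I_n$, $0\leq k\leq d-1$, and put $W_n:=(F_n-\EE F_n)/\sqrt{\Var F_n}$. For all large $n$,
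$$
n^{-(d-1)/2}+\frac{n^{-(\beta-d)}}{(\log n)^\gamma}\ \ll\ d_W(W_n,\cN)\ \ll\
\begin{cases}
n^{-(\beta-d)}&:\beta<(3d-1)/2\\
n^{-(d-1)/2}\log n&:\beta=(3d-1)/2\\
n^{-(d-1)/2}&:\beta>(3d-1)/2.
\end{cases}
$$
If $\beta>2d-1$, then also $d_K(W_n,\cN)\asymp n^{-(d-1)/2}$.
\end{theorem}
\begin{proof}
\emph{Difference operators.} Let $\phi(\rho):=\min\{\rho^m,\rho^{q+1}\}$. In the counting case $\Gamma_x$ is at most the sum of $N_Q^d\,\one\{\varepsilon_Q\leq\rho\}$ over the cubes meeting $B(x)$. So $\|\Gamma_x\|_p\ll\phi(\rho)$ for all $p$, by Lemma \ref{lem:cube}.

Let $x,y$ have radii $\rho,\rho'$. Then $D^2_{x,y}F_n=\Xi_{x,y}(I_n)$, where $\Xi_{x,y}:=\sum_\sigma D^2_{x,y}\one\{\sigma\in\cF(\cdot)\}\,\xi_\sigma$. We claim that for every $\sigma$ with a non-zero coefficient, $V:=V(\sigma,\eta)$ contains a point at which $\min\{p_x,p_y\}\geq p_\sigma$. If $\sigma$ contains $x$ or $y$, every point of $V$ will do. Otherwise $V\neq\varnothing$, and the coefficient is
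$$
\one\{V\neq V_x\cup V_y\}-\one\{V\neq V_x\}-\one\{V\neq V_y\}+1,
$$
where $V_x:=V\cap\{p_x>p_\sigma\}$ and $V_y:=V\cap\{p_y>p_\sigma\}$ are relatively open. It vanishes if one of these sets is empty. It also vanishes if they are non-empty and disjoint, because $V$ is connected. This proves the claim. By \eqref{eq:count} and Lemma \ref{lem:cube}, the total variation $\Gamma_{x,y}$ of $\Xi_{x,y}$ satisfies
$$
\|\Gamma_{x,y}\|_p\ll\phi(\min\{\rho,\rho'\})\,\one\{B(x)\cap B(y)\neq\varnothing\}.
$$
The proof of \eqref{eq:w1} also applies to $\Xi_{x,y}$, with $x$ and $y$ translated together.

\medskip\noindent\emph{Upper bounds.} Since $\phi(\rho)/\rho^m$ is non-decreasing, $\phi(\min\{\rho,\rho'\})(\rho+\rho')^m\leq2^m\phi(\rho')\rho^m$. As $q>2m$, it follows that
\begin{equation}\label{eq:kernel}
\int\phi(\rho)\,\phi(\min\{\rho,\rho'\})\,(\rho+\rho')^m\,\QQ(\dint\rho)\ll\phi(\rho').
\end{equation}
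The integrands of $A_1$ and $A_3$ are sums of products of four $L^4$-norms. We first integrate over a common translation of all the balls, using H\"older's inequality and \eqref{eq:w1} with $p=4$. This gives a factor $(2n)^m$ and replaces each difference by the corresponding total variation. Since $\Var F_n\asymp n^m$, inequality \eqref{eq:kernel} yields
$$
A_1\ll n^{-m}\int\phi^2\,\dint\QQ\ll n^{-m},\qquad A_3\ll n^{-m}\int(\phi^3+\phi^4)\,\dint\QQ.
$$
Splitting the radii at $\sqrt n$ and using \eqref{eq:w1} again,
$$
A_2\ll n^{-m/2}\int_0^{\sqrt n}\phi^3\,\dint\QQ+\int_{\sqrt n}^\infty\phi^2\,\dint\QQ.
$$
Now $q/2-m=\beta-d$, and $q=3m$ exactly when $\beta=(3d-1)/2$. So \eqref{eq:dW} gives the upper bounds for $d_W$.

Suppose that $\beta>2d-1$, that is, $q>4m$. Then $A_3\ll n^{-m}$. If $\|v\|\geq2(\sqrt m\,n+\rho)$, then $D_xF_n\neq0$ requires a ball centred in $I_n$ with radius at least $\|v\|/2$. This has probability $\ll n^m\|v\|^{-q}\leq(n/\|v\|)^q$. For such $v$ and $i\in\{2,3\}$, H\"older's inequality gives $\|D_xF_n\|_4^i\ll\phi(\rho)^i(n/\|v\|)^{q/4}$. Therefore
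$$
\int\|D_xF_n\|_4^i\,\mu(\dint x)\ll\int(n+\rho)^m\phi(\rho)^i\,\QQ(\dint\rho)\ll n^m,
$$
and \eqref{eq:dK} gives $d_K(W_n,\cN)\ll n^{-m/2}$.

\medskip\noindent\emph{Lower bounds.} The variable $W_n$ takes values in a shifted lattice with spacing of order $n^{-m/2}$. So both distances are $\gg n^{-m/2}$.

Next, let $t$ be a power of two with $t^m\asymp n^{m/2}\log n$, and put $\mathcal X:=I_{n/2}\times(t/2,t]$. Then $\mu(\mathcal X)\asymp n^{-(\beta-d)}(\log n)^{-\gamma}\to0$. Choose $x$ from $\mu$ normalized on $\mathcal X$, independently of $\eta$. With probability tending to one, all of the following hold:
\begin{itemize}
\item $\eta\cap\mathcal X=\varnothing$ and $|W_n(\eta)|\leq\sqrt{\log n}$;
\item no ball of radius greater than $t$ meets $B(x)$, so that $D_xF_n=\Delta_x$;
\item $\Delta_x\leq-\theta\kappa_m\rho^m/2$, by the last assertion of Proposition \ref{prop:key}.
\end{itemize}
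On this event $W_n(\eta\cup\{x\})\leq-2c\log n$ for some $c>0$ and all large $n$. The Mecke formula, applied to the event that $\eta$ has exactly one point in $\mathcal X$, now shows that $\PP(W_n\leq-2c\log n)\geq\mu(\mathcal X)/2$. Consider the $1$-Lipschitz function $u\mapsto\max\{0,-u-c\log n\}$. Its mean under $W_n$ is $\gg\mu(\mathcal X)$, while its Gaussian mean decays faster than every power of $n$. Hence $d_W(W_n,\cN)\gg\mu(\mathcal X)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:rate} determines the exponent of the Wasserstein rate for every $\beta>d$, but leaves a logarithmic gap for $\beta\leq(3d-1)/2$. We have not determined the optimal Kolmogorov rate for $d<\beta\leq2d-1$, and we give no rate for the skeleton volumes.
\end{remark}

\end{document}
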